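# Fewer Hamiltonian Cycles in Sparse Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a simple $n$-vertex graph of maximum degree 4 has $O(1.725^n)$ Hamiltonian cycles, improving Gebauer's bound of $O(1.783^n)$ from 2008. For maximum degree 5, 6 and 7 we obtain $O(2.131^n)$, $O(2.529^n)$ and $O(2.950^n)$. Every simple graph with $m$ edges has $O(1.363^m)$ Hamiltonian cycles, which is exponentially below the bound conjectured by Dvořák, Morrison, Noel, Norin and Postle for all cycles. The cycles can be listed within the same bounds and in polynomial space. The results follow from a single branching algorithm, analysed with vertex weights that depend on how many incident edges remain to be rejected.

**Key words.** Hamiltonian cycle, bounded-degree graph, enumeration, branch-and-reduce, measure-and-conquer

## 1 Introduction

How many Hamiltonian cycles can a sparse graph have? The answer is a basic extremal quantity, and it limits the speed of any algorithm that lists the cycles. Its exponential growth rate is unknown for graphs of maximum degree 4, for every larger fixed degree, and for graphs with a given number of edges. We narrow these gaps for degrees 4 to 7 and for a given number of edges. We do not close them.

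**Related work.** Eppstein [3] showed that graphs of maximum degree 3 have $O(2^{3n/8})$ Hamiltonian cycles, and gave examples with $2^{n/3}$. Gebauer [6] lowered the upper bound for cubic graphs to $O(1.276^n)$. For 4-regular graphs she proved an upper bound of $O(18^{n/5})=O(1.783^n)$ and a lower bound of $48^{n/8}$ [5]. The same paper also treats 5-regular graphs and graphs of small average degree.

Dvořák, Morrison, Noel, Norin and Postle [2] bounded the number of all cycles in terms of the degree sequence. Up to a polynomial factor, their bound is the product over the vertices of $((d-1)!\,\rho)^{1/(d-1)}$, where $d\ge 2$ is the degree and $\rho=(4/3)^{1/4}$. It gives $O(1.3841^m)$ cycles in a graph with $m$ edges. They conjectured that the correct order is $\kappa^m$, where $\kappa=(2+2\sqrt2)^{1/5}\approx1.3701$ comes from a construction of Arman and Tsaturian [1].

**Our contributions.** Table 1 compares our results with the best earlier bounds known to us. Its last row shows that the conjecture of [2] holds for Hamiltonian cycles, with exponential room to spare.

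| Graphs | Lower bound (Section 7) | Earlier upper bound | This paper |
|---|---|---|---|
| maximum degree 4 | $1.622^n$ | $1.783^n$ [5] | $1.725^n$ |
| maximum degree 5 | $1.966^n$ | $2.254^n$ [2] | $2.131^n$ |
| maximum degree 6 | $2.332^n$ | $2.643^n$ [2] | $2.529^n$ |
| maximum degree 7 | $2.689^n$ | $3.030^n$ [2] | $2.950^n$ |
| $m$ edges | $1.326^m$ | $1.3841^m$ [2] | $1.363^m$ |

*Table 1. The maximum number of Hamiltonian cycles, up to constant factors.*

The analysis uses the measure-and-conquer method [4] and rests on three ideas.

1. We combine two earlier measures. One is the number of undecided edges, which Eppstein [3] used to account for forced moves in cubic graphs. The other is a product of vertex weights with a special weight for the end of the growing path, as in [2].

2. We weight a vertex by its *slack*, the number of incident edges still to be rejected, instead of by its degree. Forced moves create path ends all over the graph, but accepting an edge changes no slack. These extra path ends therefore need no weights of their own.

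3. We replace the recurrences for all combinations of neighbours by one linear inequality per type of neighbour. Convexity reductions of this kind appear in [2] and [7]. Here the whole numerical verification fits in two small tables.

## 2 Preliminaries

### 2.1 Notation

All graphs are finite and simple. We write $d_G(v)$ for the degree of $v$ in $G$, and $\delta(G)$ for the minimum degree.

An *instance* is a pair $(H,f)$, where $H$ is a graph and $f:V(H)\to\{0,1,2\}$. We call $f(v)$ the *demand* of $v$ and
$$\sigma(v)=d_H(v)-f(v)$$
its *slack*. All slacks are required to be nonnegative. A *solution* is an acyclic set $X\subseteq E(H)$ that has exactly $f(v)$ edges at each vertex $v$.

Let $G$ be a graph with $\delta(G)\ge2$, and let $uv\in E(G)$. The instance $I_{uv}$ consists of the graph $G-uv$, with demand 1 at $u$ and $v$ and demand 2 elsewhere. Every vertex $w$ has slack $d_G(w)-2$ in $I_{uv}$. A solution is a spanning union of disjoint paths with only two ends. Thus the solutions of $I_{uv}$ correspond bijectively to the Hamiltonian cycles of $G$ through $uv$.

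We modify instances by two operations.

- To *take* an edge is to delete it and lower the demands of both ends by 1. No slack changes.
- To *drop* an edge is to delete it and keep the demands. The slacks of both ends fall by 1.

A sequence of operations *fails* if it makes a demand or a slack negative. Suppose that a solution $X$ contains all the taken edges and none of the dropped edges. Then the sequence does not fail, and the remaining edges of $X$ form a solution of the new instance.

### 2.2 States and the measure

A *state* is an instance together with at most one *active* vertex $s$, which must have demand 1. We use a constant $\lambda>1$ and two sequences $P_j,Q_j$ $(j\ge0)$, specified in Section 5.1. They satisfy
$$1=P_0=P_1\le P_2\le\cdots,\qquad Q_1=1,\qquad \lambda^{-1}\le Q_j\le P_j,\qquad Q_j\le\lambda Q_{j+1}. \tag{1}$$

The *weight* of the active vertex $s$ is $Q_{\sigma(s)}$. The weight of any other vertex $v$ is $P_{\sigma(v)}$. The *measure* of a state is
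$$\Phi=\lambda^{|E(H)|}\prod_{v\in V(H)}\operatorname{weight}(v).$$

Every state has $\Phi\ge1$. This is clear if no vertex is active. If $s$ is active, then $H$ has an edge at $s$, and $\lambda Q_{\sigma(s)}\ge1$.

By (1), neither operation increases the weight of an inactive vertex. Making a vertex active does not increase its weight either.

### 2.3 Reduction operations

Let $s$ be the active vertex.

- **R1.** If a neighbour $u$ of $s$ has demand 0, drop $su$. The vertex $s$ stays active.
- **R2.** If $s$ has a neighbour $u$ with $\sigma(u)=0$ or $\sigma(s)=0$, take $su$ and drop all other edges at $s$. No vertex is active afterwards.

**Lemma 1.** *Every solution agrees with the decisions made by R1 and R2. If one of these rules is applied without failing, the measure does not increase.*

*Proof.* A solution has no edge at a vertex of demand 0, contains every edge at a vertex of slack 0, and has exactly one edge at $s$. This proves the first statement.

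Let $j=\sigma(s)$. Rule R1 multiplies $\Phi$ by at most $Q_{j-1}/(\lambda Q_j)\le1$. Rule R2 deletes at least one edge and changes the weight of $s$ from $Q_j$ to $P_0=1$. It therefore multiplies $\Phi$ by at most $1/(\lambda Q_j)\le 1$. ∎

## 3 Branching on the Active Vertex

Suppose that neither reduction applies. Then $s$ has neighbours $u_1,\dots,u_k$ with $k\ge2$, and each has positive demand and positive slack. Call $u_j$ *critical* if its slack is 1. Rejecting the edge $su_j$ forces all other edges at a critical vertex $u_j$ into the solution.

For $i=1,\dots,k$, the *$i$-th branch* is constructed as follows.

- **(a)** Take $su_i$ and drop $su_j$ for all $j\ne i$.
- **(b)** Take every remaining edge incident with a critical vertex $u_j$, $j\ne i$. Here "critical" refers to the state before (a).
- **(c)** If $u_i$ now has demand 1, make it the active vertex. If it has demand 0, drop all its remaining edges and leave no vertex active.

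A branch that fails is discarded. Each solution contains exactly one edge $su_i$, and it agrees with all decisions in the corresponding branch.

We also need a lemma that bounds the branching recurrences without examining combinations of neighbours.

**Lemma 2.** *Let $\beta>0$ and $\nu\in\mathbb R$. Suppose that $D_i>0$ and $M_i\ge0$ satisfy*
$$\beta\,\frac{M_i}{D_i}+\ln D_i\le\nu\qquad(i=1,\dots,k).$$
*Then*
$$\sum_{i=1}^k M_i\prod_{j\ne i}D_j\le\frac{e^{k\nu-1}}{\beta}.$$

*Proof.* Put $S=\sum_iM_i/D_i$. The inequality $t\le e^{t-1}$ gives $S\le e^{\beta S-1}/\beta$. Hence the left-hand side equals
$$S\prod_iD_i\le\frac1{e\beta}\exp\sum_i\Bigl(\beta\frac{M_i}{D_i}+\ln D_i\Bigr)\le\frac{e^{k\nu-1}}\beta. \qquad∎$$

## 4 The Algorithm

The algorithm keeps the set $T$ of edges taken so far. It starts from $I_{uv}$, with $T=\emptyset$ and no active vertex.

> **Algorithm** `list`
>
> 1. If no vertex has demand 1, then output $T\cup\{uv\}$ if this is a Hamiltonian cycle of $G$, and return in either case.
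> 2. If no vertex is active, make any vertex of demand 1 active.
> 3. If R1 applies, apply it. Otherwise, if R2 applies, apply it. If a rule was applied, recurse on the result unless the rule failed, and then return.
> 4. Recurse on every branch of Section 3 that does not fail.

**Lemma 3.** *The algorithm outputs every Hamiltonian cycle through $uv$ exactly once.*

*Proof.* Fix a solution $X$ of $I_{uv}$. By Lemma 1 and the construction of the branches, there is a unique sequence of calls whose decisions agree with $X$, and it ends in Step 1. At that point $X\setminus T$ is an acyclic edge set in which all degrees are 0 or 2. It is therefore empty, so $T=X$.

No cycle is output twice, since different branches take different edges at the active vertex. ∎

**Lemma 4.** *The recursion tree of a call with measure $\Phi$ has at most $\Phi$ leaves.*

We prove Lemma 4 in Sections 5 and 6. With the weights of Section 5.1, the quantity $b(d)=\lambda^{d/2}P_{d-2}$ is given by

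| $d$ | 2 | 3 | 4 | 5 | $d\ge6$ |
|---|---|---|---|---|---|
| $\ln b(d)$ | 0.1785 | 0.26775 | 0.545 | 0.75625 | $0.9275+0.15425(d-6)$ |

**Theorem 1.** *A simple graph $G$ with $\delta(G)\ge2$ has at most*
$$\frac{\delta(G)}2\prod_{w\in V(G)}b(d_G(w))$$
*Hamiltonian cycles. They can be listed in polynomial space, in time at most a polynomial multiple of this bound.*

*Proof.* Let $v$ have minimum degree. For each neighbour $u$ of $v$, the measure of $I_{uv}$ is
$$\lambda^{|E(G)|-1}\prod_wP_{d_G(w)-2}\le\prod_wb(d_G(w)).$$
Only leaves produce output, and each produces at most one cycle. By Lemmas 3 and 4, the product bounds the number of Hamiltonian cycles through $uv$. Summing over $u$ counts every Hamiltonian cycle twice.

An edge is deleted before each recursive call, so the depth is at most $|E(G)|$. Each call takes polynomial time apart from recursion. To list each cycle only once, order the neighbours of $v$ and retain a cycle only in the run for the earlier of its two neighbours of $v$. ∎

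**Theorem 2.** *A simple $n$-vertex graph of maximum degree at most 4, 5, 6 or 7 has respectively $O(1.725^n)$, $O(2.131^n)$, $O(2.529^n)$ or $O(2.950^n)$ Hamiltonian cycles. A simple graph with $m$ edges has $O(1.363^m)$ Hamiltonian cycles. In each case the cycles can be listed within the stated time and in polynomial space.*

*Proof.* We may assume that the minimum degree is at least 2, since otherwise there is no Hamiltonian cycle. The function $b$ is increasing, and
$$b(4)<1.7247,\qquad b(5)<2.1303,\qquad b(6)<2.5282,\qquad b(7)<2.9499.$$
Moreover, $\ln b(d)\le0.1546\,d$ for every $d\ge2$. The product in Theorem 1 is therefore at most $e^{0.3092m}<1.3624^m$. Rounding up the bases absorbs the polynomial factors. ∎

## 5 Analysis of `list`

### 5.1 Weight setting

Let $\lambda=e^{0.1785}=1.1954\ldots$, and define the weights exactly as follows.

| $j$ | 0, 1 | 2 | 3 | 4 | $j\ge5$ |
|---|---|---|---|---|---|
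| $\ln P_j$ | 0 | 0.188 | 0.310 | 0.392 | $0.392+0.065(j-4)$ |
| $Q_j$ | 1 | 1.03 | 0.99 | 0.934 | 0.925 |

All conditions in (1) hold. In particular, $0.925>\lambda^{-1}$ and $1.03/0.925<\lambda$.

### 5.2 The effect of one branch

Consider Step 4, with active vertex $s$ and neighbours $u_1,\dots,u_k$. A critical neighbour is *paired* if it is adjacent to another critical neighbour of $s$. Otherwise it is *unpaired*.

Table 2 assigns two numbers to each neighbour $u_j$. The factor $D_j$ accounts for dropping $su_j$, and $M_j$ accounts for taking it.

| Type | Description | $D$ | $M$ |
|---|---|---|---|
| $A_\sigma$ | slack $\sigma\ge2$ | $P_{\sigma-1}/P_\sigma$ | $Q_\sigma/P_\sigma$ |
| $B$ | critical, unpaired, demand 2 | $\lambda^{-2}$ | $1$ |
| $C$ | critical, either unpaired with demand 1 or paired with demand 2 | $\lambda^{-1}$ | $\lambda^{-1}$ |
| $E$ | critical, paired, demand 1 | $\lambda^{-1/2}$ | $0$ |

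*Table 2. Types of neighbours.*

**Lemma 5.** *Let $\Phi_i$ be the measure of the $i$-th branch, with $\Phi_i=0$ if the branch fails. Then*
$$\frac{\Phi_i}{\Phi}\le\frac{M_i\prod_{j\ne i}D_j}{\lambda^kQ_{k-1}}.$$

*Proof.* Assume that the branch does not fail. Operation (a) deletes the $k$ edges at $s$ and changes the weight of $s$ from $Q_{k-1}$ to 1. This gives the denominator. The weight of a vertex outside $\{s,u_1,\dots,u_k\}$ cannot increase.

*The neighbours $u_j$ with $j\ne i$.* If $u_j$ has type $A_\sigma$, its slack falls by at least 1. Its weight is therefore multiplied by at most $P_{\sigma-1}/P_\sigma=D_j$.

If $u_j$ is critical, its weight stays 1, and (b) takes all its $f(u_j)$ edges other than $su_j$. Assign such an edge to $u_j$ in full if its other end is not a critical neighbour of $s$. Otherwise assign half of it to $u_j$. No edge is assigned more than once in total.

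An unpaired vertex receives $f(u_j)$ edges, and a paired vertex receives at least $f(u_j)/2$. Each deleted edge contributes a factor $\lambda^{-1}$. This gives $D_j$ for types $B$, $C$ and $E$.

*The neighbour $u_i$.* Let $\sigma$ be its slack before branching. Operations (a) and (b) drop no edge at $u_i$, so its slack is still $\sigma$ when (c) begins. There are two possibilities.

- If $u_i$ becomes active, its weight is multiplied by $Q_\sigma/P_\sigma$.
- Otherwise, (c) drops exactly $\sigma$ edges, none of which has been counted so far. The weight of $u_i$ becomes 1, so the contribution is $\lambda^{-\sigma}/P_\sigma$.

For type $A_\sigma$, both contributions are at most $M_i$, because $\lambda^{-\sigma}\le Q_\sigma$.

A vertex of type $B$ is incident with no edge taken in (b). It becomes active and contributes $Q_1/P_1=1$.

A vertex of type $C$ has demand 0 when (c) begins. If it is unpaired, the edge $su_i$ exhausts its demand. If it is paired, (b) takes a second edge at it. In both cases it contributes $\lambda^{-1}$.

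Finally, a vertex of type $E$ has demand 0 after (a), and (b) takes another edge at it. Such a branch always fails. ∎

### 5.3 Final step

The next lemma contains all the numerical work. Its proof is given in Section 6.

**Lemma 6.** *For every $k\ge2$ and every choice of $k$ types from Table 2,*
$$\sum_{i=1}^kM_i\prod_{j\ne i}D_j\le\lambda^kQ_{k-1}.$$

*Proof of Lemma 4.* We use induction on the number of edges. A call that makes no recursive call is a single leaf, and $\Phi\ge1$.

Step 2 does not increase the measure. In Step 3 there is at most one recursive call, whose measure is at most $\Phi$ by Lemma 1. In Step 4, Lemmas 5 and 6 give $\sum_i\Phi_i\le\Phi$. Every recursive call has fewer edges, so the induction hypothesis completes the proof. ∎

## 6 Proof of Lemma 6

By Lemma 2, it suffices to find, for each $k$, numbers $\beta>0$ and $\nu$ such that
$$\beta\frac MD+\ln D\le\nu\quad\text{for every type}, \tag{2}$$
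$$k\nu-1-\ln\beta\le0.1785\,k+\ln Q_{k-1}. \tag{3}$$

For type $A_\sigma$ we have $M/D=Q_\sigma/P_{\sigma-1}$. For $\sigma\ge5$ this ratio decreases with $\sigma$, while $D$ is constant. All these types can therefore be checked together.

In Table 3, the values of $\ln D$ are exact and those of $M/D$ are upper bounds. The last five columns give upper bounds on $\beta M/D+\ln D$.

| Type | $\ln D$ | $M/D$ | $\beta=0.42$ | $\beta=0.32$ | $\beta=0.30$ | $\beta=0.29$ | $\beta=0.20$ |
|---|---|---|---|---|---|---|---|
| $A_2$ | −0.188 | 1.03 | 0.2446 | 0.1416 | 0.1210 | 0.1107 | 0.0180 |
| $A_3$ | −0.122 | 0.8204 | 0.2226 | 0.1406 | 0.1242 | 0.1160 | 0.0421 |
| $A_4$ | −0.082 | 0.6851 | 0.2058 | 0.1373 | 0.1236 | 0.1167 | 0.0551 |
| $A_{\ge5}$ | −0.065 | 0.6251 | 0.1976 | 0.1351 | 0.1226 | 0.1163 | 0.0601 |
| $B$ | −0.357 | 1.4291 | 0.2433 | 0.1004 | 0.0718 | 0.0575 | 0 |
| $C$ | −0.1785 | 1 | 0.2415 | 0.1415 | 0.1215 | 0.1115 | 0.0215 |
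| $E$ | −0.08925 | 0 | 0 | 0 | 0 | 0 | 0 |

*Table 3. Verification of (2).*

Take $\nu$ to be the largest entry in the chosen column, so that (2) holds. Table 4 verifies (3). Its left-hand sides are rounded up and its right-hand sides are rounded down.

| $k$ | $\beta$ | $\nu$ | Left side of (3) | Right side of (3) |
|---|---|---|---|---|
| 2 | 0.42 | 0.2446 | 0.3568 | 0.3570 |
| 3 | 0.32 | 0.1416 | 0.5643 | 0.5650 |
| 4 | 0.30 | 0.1242 | 0.7008 | 0.7039 |
| 5 | 0.29 | 0.1167 | 0.8214 | 0.8242 |
| $k\ge6$ | 0.20 | 0.0601 | $0.0601k+0.6095$ | $0.1785k-0.0780$ |

*Table 4. Verification of (3).*

At $k=6$ the last row reads $0.9701\le0.9930$, and the difference increases with $k$. This proves Lemma 6 and completes the proofs of Theorems 1 and 2. ∎

## 7 Concluding Remarks

The lower bounds in Table 1 come from a simple ring construction, for which we claim no novelty. Arrange at least three copies of $K_{d-1,d}$ cyclically, and place a new vertex between each two consecutive copies. In each copy, join $\lfloor d/2\rfloor$ vertices of the larger side to the preceding new vertex. Join the other $\lceil d/2\rceil$ vertices of that side to the following new vertex.

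The graph is $d$-regular, with $2d$ vertices and $d^2$ edges per copy. A Hamiltonian cycle can traverse each copy independently in
$$\lfloor d/2\rfloor\,\lceil d/2\rceil\,(d-1)!\,(d-2)!$$
ways. For $d=4$ this attains Gebauer's $48^{n/8}$. The case $d=7$ gives the lower bound in terms of $m$.

Retuning our weights can give little more for degree 4. Branching with two neighbours of type $B$ requires $\lambda^4\ge2$. Branching with three neighbours of type $A_2$ requires $(\lambda P_2)^3\ge3$. Hence this analysis cannot give a base below
$$3^{1/3}\,2^{1/4}>1.715.$$
Whether the true base for maximum degree 4 is $48^{1/8}$ remains open. So does the conjecture of [2] for cycles of arbitrary length, where a vertex may be skipped and the forced moves used here are unavailable.

## References

1. A. Arman and S. Tsaturian. The maximum number of cycles in a graph with fixed number of edges. arXiv:1702.02662.
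2. Z. Dvořák, N. Morrison, J. A. Noel, S. Norin and L. Postle. Bounding the number of cycles in a graph in terms of its degree sequence. arXiv:1907.12091.
3. D. Eppstein. The traveling salesman problem for cubic graphs. *Journal of Graph Algorithms and Applications* 11(1):61–81, 2007.
4. F. V. Fomin, F. Grandoni and D. Kratsch. A measure & conquer approach for the analysis of exact algorithms. *Journal of the ACM* 56(5), 2009.
5. H. Gebauer. On the number of Hamilton cycles in bounded degree graphs. *Proceedings of ANALCO*, 2008.
6. H. Gebauer. Enumerating all Hamilton cycles and bounding the number of Hamilton cycles in 3-regular graphs. *Electronic Journal of Combinatorics* 18(1), P132, 2011.
7. M. Xiao and H. Nagamochi. Exact algorithms for maximum independent set. *Information and Computation* 255:126–146, 2017.
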